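# Schur positivity of skew Macdonald polynomials at t = q² via Young's orthogonal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. He proved that the skew Macdonald polynomial $P_{\lambda/\mu}(x;q,q^2)$ is Schur positive when $q$ is an odd prime power, using the spherical functions of $\mathrm{GL}_{2n}(\mathbf F_q)/\mathrm{Sp}_{2n}(\mathbf F_q)$. We give a short proof valid for every real $q>0$. It uses only Macdonald's tableau formula and Young's orthogonal form for the Hecke algebra, and it expresses each Schur coefficient as a squared norm.

## 1. Introduction

Write the Schur expansion of a skew Macdonald polynomial as
$$P_{\lambda/\mu}(x;q,t)=\sum_\nu C^\nu_{\lambda/\mu}(q,t)\,s_\nu(x).$$

**Theorem.** For all partitions $\lambda,\mu,\nu$ and every real $q>0$,
$$C^\nu_{\lambda/\mu}(q,q^2)\ge 0.$$

Here $C^\nu_{\lambda/\mu}(q,q^2)$ is a rational function of $q$. By (1) and (2) below, it has no pole at any $q>0$.

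**Previous results.** For odd prime powers $q$, this is Theorem 1.1 of He [He], and his is the only proof I know of. It rests on the character theory of $\mathrm{GL}_n(\mathbf F_q)$ and on the determination by Bannai, Kawanaka and Song [BKS] of the spherical functions of $\mathrm{GL}_{2n}(\mathbf F_q)/\mathrm{Sp}_{2n}(\mathbf F_q)$. From these, He builds a characteristic map and computes the effect of a bi-invariant parabolic induction under it. He then shows that this induction preserves positive-definite functions.

The case $\mu=\varnothing$ is related to Haglund's conjecture that $J_\lambda(x;q,q^k)/(1-q)^{|\lambda|}$ has Schur coefficients in $\mathbf N[q]$. Special cases of that conjecture are due to Yoo [Y1, Y2] and Bhattacharya [B]. See [HKOY] for a recent account.

**What is new.** Our proof uses no finite fields, spherical functions or characteristic map, and no result of [He] or [BKS]. It also extends the theorem from odd prime powers to all $q>0$. We write down one explicit vector $u$ in a Hecke algebra module and prove that
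$$C^\nu_{\lambda/\mu}(q,q^2)=\frac{\|\text{the }\nu\text{-isotypic component of }u\|^2}{\#\{\text{standard tableaux of shape }\nu\}}.$$
The main computation is a telescoping product of hook lengths. He's vanishing theorem follows from the same formula. We make no claim about coefficientwise positivity in $q$.

**Credit for ideas.** The use of positive-definiteness and of the doubled shape $\lambda\cup\lambda$ follows [He] and [M, VII.2]. Doubled standard tableaux occur for the Gelfand pair $(S_{2n},B_n)$ in work of Zinn-Justin [Z] and Matsumoto [Mat]. Noumi's quantum symmetric spaces [N] and the Rains–Vazirani Hecke module on perfect matchings [RV] suggested working with a real parameter. The proof does not depend on these results.

## 2. Two standard tools

Fix $q>0$. Put $z=\sqrt q$ and $[m]=(z^m-z^{-m})/(z-z^{-1})$, with $[m]=m$ if $q=1$. Then $[m]>0$ for $m>0$, and $[m]^2-1=[m-1][m+1]$.

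The cell $(r,c)$ lies in row $r$ and column $c$, and has content $c-r$. The partition $\lambda\cup\mu$ has the parts of $\lambda$ and $\mu$ together, so its column lengths are $\lambda'_c+\mu'_c$. A horizontal strip is a skew shape with at most one cell in each column.

### Macdonald's tableau formula

For a cell $s\in\lambda$ with arm length $a$ and leg length $l$, put $\eta_\lambda(s)=a+2l+1$. At $t=q^2$, the formulas [M, VI, (6.24) and (7.13′)] say the following. For a composition $\alpha=(\alpha_1,\dots,\alpha_m)$, the coefficient of $x^\alpha$ in $P_{\lambda/\mu}(x;q,q^2)$ is
$$\sum \psi_{\lambda^1/\lambda^0}\cdots\psi_{\lambda^m/\lambda^{m-1}},\tag{1}$$
summed over chains $\mu=\lambda^0\subseteq\dots\subseteq\lambda^m=\lambda$ with $|\lambda^k/\lambda^{k-1}|=\alpha_k$. Here $\psi_{\lambda/\mu}=0$ unless $\lambda/\mu$ is a horizontal strip, in which case
$$\psi_{\lambda/\mu}=\prod_s\frac{[\eta_\lambda(s)]\,[\eta_\mu(s)+1]}{[\eta_\lambda(s)+1]\,[\eta_\mu(s)]}>0.\tag{2}$$
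The product is over the cells $s\in\mu$ whose column does not meet $\lambda/\mu$. Macdonald also omits the cells whose row does not meet $\lambda/\mu$, but these contribute $1$.

### Young's orthogonal form

The Hecke algebra $\mathcal H_n$ is the real algebra with generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_p-z)(T_p+z^{-1})=0$. It has the usual basis $T_\pi$, $\pi\in S_n$. Let $*$ be the anti-automorphism fixing each $T_p$. We regard $\mathcal H_a\otimes\mathcal H_b$ as a subalgebra of $\mathcal H_{a+b}$ in the usual way.

View a standard tableau as the word that lists its cells in order. For a skew shape $\theta$ with $n$ cells, let $S^\theta$ be the Euclidean space with an orthonormal basis $|U\rangle$ indexed by the standard tableaux $U$ of shape $\theta$. It is an $\mathcal H_n$-module under
$$T_p|U\rangle=\frac{z^d}{[d]}\,|U\rangle+\sqrt{1-[d]^{-2}}\;|s_pU\rangle .\tag{3}$$
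Here $d$ is the content of the $(p+1)$st cell minus that of the $p$th, and $s_p$ swaps these two letters. If $s_pU$ is not standard, then $d=\pm1$ and the second term is zero. Each $T_p$ acts by a symmetric matrix, so $h^*$ acts as the adjoint of $h$.

The algebra $\mathcal H_n$ is split semisimple, and its simple modules are the $S^\nu$ with $\nu\vdash n$. For these facts see [Ho] and [W, §2]. The skew case of (3) follows from the straight case by fixing a tableau of the inner shape.

Cutting each word after its $a$th letter gives an orthogonal decomposition into $\mathcal H_a\otimes\mathcal H_b$-modules:
$$S^{\rho/\sigma}=\bigoplus_{\kappa:\ |\kappa/\sigma|=a}S^{\kappa/\sigma}\otimes S^{\rho/\kappa}.\tag{4}$$

Let $E_n=\sum_\pi z^{\ell(\pi)}T_\pi\big/\sum_\pi q^{\ell(\pi)}$ be the symmetrizing idempotent, and put $E_\alpha=E_{\alpha_1}\otimes\dots\otimes E_{\alpha_m}$. Note that $E_n^*=E_n$. Young's rule states that
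$$\operatorname{tr}(E_\alpha\mid S^\theta)=\text{the coefficient of }x^\alpha\text{ in }s_\theta .\tag{5}$$
The left side is an integer that depends continuously on $q$, so (5) follows from the classical case $q=1$. In particular, $E_n$ has rank one on $S^\theta$ if $\theta$ is a horizontal strip, and acts as zero otherwise.

## 3. The construction

We may assume that $\mu\subseteq\lambda$ and $n=|\lambda/\mu|\ge1$, since otherwise $P_{\lambda/\mu}$ is $0$ or $1$. We work in the $\mathcal H_{2n}$-module
$$V=S^{(\lambda\cup\lambda)/(\mu\cup\mu)}=\bigoplus_\kappa V_\kappa,\qquad V_\kappa=S^{\kappa/(\mu\cup\mu)}\otimes S^{(\lambda\cup\lambda)/\kappa},$$
decomposed under $\mathcal H_n\otimes\mathcal H_n$ as in (4).

Each cell $(r,c)$ of $\lambda/\mu$ gives a vertical domino in the doubled shape, with *upper* cell $(2r-1,c)$ and *lower* cell $(2r,c)$. Let $U$ be a standard tableau of shape $\lambda/\mu$, with chain of shapes $\mu=\lambda^0\subset\dots\subset\lambda^n=\lambda$. Let $A_i$ and $B_i$ be the upper and lower cells that come from its $i$th cell. Then $\widehat U=A_1B_1A_2B_2\cdots A_nB_n$ is a standard tableau of the doubled shape. Define
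$$v=v_{\lambda/\mu}=\sum_U\sqrt{\psi_U}\;|\widehat U\rangle\in V,\qquad \psi_U=\prod_{i=1}^n\psi_{\lambda^i/\lambda^{i-1}} .$$

Next define
$$R=R_n=D_n\cdots D_3D_2\in\mathcal H_{2n},\qquad D_j=T_jT_{j+1}\cdots T_{2j-2},$$
with $R_1=1$. This product of $\binom n2$ generators is a reduced expression for the permutation that sorts $A_1B_1\cdots A_nB_n$ into $A_1\cdots A_nB_1\cdots B_n$. The factor $D_j$ moves $A_j$ to the left past $B_{j-1},\dots,B_1$.

The vector $u$ will be $Rv$ with each component in $V_\kappa$ rescaled by a power of $z$. We first need two lemmas.

### Horizontal strips

Suppose that $\lambda/\mu$ is a horizontal strip, so that $\lambda\cup\mu=(\lambda_1,\mu_1,\lambda_2,\mu_2,\dots)$. The upper cells form the horizontal strip $(\lambda\cup\mu)/(\mu\cup\mu)$, and the lower cells form its translate $(\lambda\cup\lambda)/(\lambda\cup\mu)$. The standard tableaux of these two strips are exactly the words $U^+=A_1\cdots A_n$ and $U^-=B_1\cdots B_n$. By (3), $T_i$ has the same symmetric matrix in the two bases $|U^+\rangle$ and $|U^-\rangle$. Hence the vector
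$$\Omega=\sum_U|U^+\rangle\otimes|U^-\rangle\in V_{\lambda\cup\mu}$$
satisfies
$$(T_i\otimes1)\Omega=(1\otimes T_i)\Omega,\qquad \langle\Omega,(E_n\otimes1)\Omega\rangle=\operatorname{tr}\big(E_n\mid S^{(\lambda\cup\mu)/(\mu\cup\mu)}\big)=1.\tag{6}$$

**Lemma 1.** If $\lambda/\mu$ is a horizontal strip, the component of $Rv$ in $V_{\lambda\cup\mu}$ is $\sqrt{\psi_{\lambda/\mu}}\;\Omega$.

*Proof.* Let $H(\rho)$ be the product of $[k]$ over the hook lengths $k$ of a partition $\rho$. We express both $\psi$ and the off-diagonal entries of (3) in terms of $H$.

A cell $s=(r,c)\in\lambda$ corresponds to the cell $(2r-1,c)$ of $\lambda\cup\mu$. The hook length of that cell is $\eta_\lambda(s)$ if column $c$ meets $\lambda/\mu$, and $\eta_\lambda(s)+1$ otherwise. A cell $s=(r,c)\in\mu$ corresponds to $(2r,c)$, whose hook length in these two cases is $\eta_\mu(s)+1$ and $\eta_\mu(s)$ respectively. So (2) becomes
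$$\psi_{\lambda/\mu}=\frac{\prod_{s\in\lambda}[\eta_\lambda(s)]\ \prod_{s\in\mu}[\eta_\mu(s)+1]}{H(\lambda\cup\mu)}.\tag{7}$$

If $A$ and $B$ are distinct addable cells of $\rho$ whose contents differ by $d>0$, then
$$\frac{H(\rho)\,H(\rho+A+B)}{H(\rho+A)\,H(\rho+B)}=\frac{[d-1][d+1]}{[d]^2}=1-[d]^{-2}.\tag{8}$$
Indeed, everything cancels except the contribution of the one cell whose hook gains both $A$ and $B$. Its hook length in $\rho$ is $d-1$.

Now expand $R|\widehat U\rangle$ using (3). Each generator either keeps the word or swaps two adjacent letters. A word in $V_{\lambda\cup\mu}$ has all its upper cells first, and reaching such a word takes at least $\binom n2$ swaps. So every generator must swap, and the resulting word is $U^+U^-$.

Write $\psi_{j,i}=\psi_{\lambda^j/\lambda^i}$ for $i\le j$. When $A_j$ passes $B_i$, where $i<j$, the preceding letters together with $\mu\cup\mu$ fill $\lambda^{j-1}\cup\lambda^{i-1}$. Adding $A_j$, $B_i$, or both gives $\lambda^j\cup\lambda^{i-1}$, $\lambda^{j-1}\cup\lambda^i$, or $\lambda^j\cup\lambda^i$ respectively. By (8) and (7), the square of the coefficient of this swap is
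$$\frac{H(\lambda^{j-1}\cup\lambda^{i-1})\,H(\lambda^j\cup\lambda^i)}{H(\lambda^j\cup\lambda^{i-1})\,H(\lambda^{j-1}\cup\lambda^i)}=\frac{\psi_{j,i-1}\,\psi_{j-1,i}}{\psi_{j,i}\,\psi_{j-1,i-1}}.$$
The product of these squares telescopes, first in $i$ and then in $j$:
$$\prod_{1\le i<j\le n}\frac{\psi_{j,i-1}\,\psi_{j-1,i}}{\psi_{j,i}\,\psi_{j-1,i-1}}=\prod_{j=1}^n\frac{\psi_{j,0}}{\psi_{j,j-1}\,\psi_{j-1,0}}=\frac{\psi_{\lambda/\mu}}{\psi_U}.$$
The swap coefficients are positive, so $|U^+U^-\rangle$ has coefficient $\sqrt{\psi_{\lambda/\mu}}$ in $Rv$. ∎

### Cutting into blocks

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a composition of $n$. Cutting each word $\widehat U$ into blocks of lengths $2\alpha_1,\dots,2\alpha_m$ gives
$$v_{\lambda/\mu}=\sum v_{\lambda^1/\lambda^0}\otimes\dots\otimes v_{\lambda^m/\lambda^{m-1}},\tag{9}$$
summed over the same chains as in (1). By (4), the terms lie in mutually orthogonal $\mathcal H_{2\alpha_1}\otimes\dots\otimes\mathcal H_{2\alpha_m}$-submodules.

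For any $k$ and any $h\in\mathcal H_k$, define two elements of $\mathcal H_{2k}$:
$$L(h)=R_k^{-1}(h\otimes1)R_k,\qquad L'(h)=R_k^{-1}(1\otimes h)R_k .$$

**Lemma 2.** If $h_k\in\mathcal H_{\alpha_k}$ for each $k$, then $L(h_1\otimes\dots\otimes h_m)=L(h_1)\otimes\dots\otimes L(h_m)$. The same holds for $L'$.

*Proof.* Sort $A_1B_1\cdots A_nB_n$ in two stages. First sort inside each block. Then finish with a permutation $\pi$, which moves the letter in position $p$ to position $\pi(p)$. No pair of letters changes order in both stages, so lengths add and
$$R_n=T_\pi\,(R_{\alpha_1}\otimes\dots\otimes R_{\alpha_m}).$$

The permutation $\pi$ translates the run of $A$'s from each block, and likewise the run of $B$'s. Whenever $\pi(p+1)=\pi(p)+1$, we have $T_{\pi(p)}T_\pi=T_{\pi s_p}=T_\pi T_p$. Therefore
$$T_\pi^{-1}\big((h_1\otimes\dots\otimes h_m)\otimes1\big)T_\pi=(h_1\otimes1)\otimes\dots\otimes(h_m\otimes1).$$
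Conjugating further by $R_{\alpha_1}\otimes\dots\otimes R_{\alpha_m}$ gives the claim for $L$. The runs of $B$'s give the claim for $L'$ in the same way. ∎

## 4. Proof of the theorem

Define a linear functional on $\mathcal H_n$ by
$$\tau(h)=\tau_{\lambda/\mu}(h)=\langle v,L(h)v\rangle .$$
We show that $\tau$ is a positive trace whose values on the $E_\alpha$ are the monomial coefficients of $P_{\lambda/\mu}$.

**Step 1: $\tau$ is positive.** Let $X_p$ be the diagonal operator on $V$ that multiplies a basis word by $q^{c}$, where $c$ is the content of its $p$th cell. Then $T_p$ commutes with $X_r$ for $r\ne p,p+1$.

The inverse $T_p^{-1}=T_p-z+z^{-1}$ is given by (3) with $z^{-d}$ in place of $z^d$. Comparing entries gives $X_pT_p=T_p^{-1}X_{p+1}$, that is, $T_pX_pT_p=X_{p+1}$. Hence $D_j^*X_jD_j=X_{2j-1}$. Also, $D_j$ commutes with $X_r$ when $r<j$ or $r\ge2j$. Applying this for $j=n,\dots,2$ gives
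$$R^*\,X_1X_2\cdots X_n\,R=X_1X_3\cdots X_{2n-1}.$$

The right side multiplies every $|\widehat U\rangle$ by $q^{N}$, where $N$ is the total content of the upper cells. Put
$$Y=q^{-N}X_1\cdots X_n,\qquad u=Y^{1/2}Rv,$$
so that $R^*YRv=v$. The operator $Y$ is a positive scalar on each $V_\kappa$, so $Y^{1/2}$ commutes with $\mathcal H_n\otimes\mathcal H_n$. Consequently
$$\tau(h)=\langle R^*YRv,\;R^{-1}(h\otimes1)Rv\rangle=\langle u,(h\otimes1)u\rangle .\tag{10}$$

**Step 2: $\tau$ is a trace.** We claim that $L(T_i)v=L'(T_i)v$. By (9) and Lemma 2 with $\alpha=(1^{i-1},2,1^{n-i-1})$, it suffices to treat $n=2$. In that case $R=T_2$, and the claim is $(T_1-T_3)T_2v=0$.

The operator $T_1-T_3$ kills each $|\widehat U\rangle$, because both generators act on it by $-z^{-1}$. There are two cases.

- If $\lambda/\mu$ is a vertical domino, then $T_2v=-z^{-1}v$, and the claim follows.
- Otherwise $\lambda/\mu$ is a horizontal strip. By (3) and Lemma 1, $T_2v$ is a linear combination of $\Omega$ and the vectors $|\widehat U\rangle$. By (6), $T_1-T_3$ also kills $\Omega$.

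This proves the claim. Multiplying it by $Y^{1/2}R$ gives $(T_i\otimes1)u=(1\otimes T_i)u$. The two tensor factors commute, so
$$(h\otimes1)u=(1\otimes h^*)u\qquad\text{for all }h\in\mathcal H_n.\tag{11}$$
For $g,h\in\mathcal H_n$, equations (10) and (11) now give
$$\tau(gh)=\langle(g^*\otimes1)u,(h\otimes1)u\rangle=\langle(1\otimes g)u,(h\otimes1)u\rangle=\langle u,(h\otimes g^*)u\rangle=\tau(hg).$$

**Step 3: $\tau(E_\alpha)$ is the coefficient of $x^\alpha$ in $P_{\lambda/\mu}(x;q,q^2)$.** By (9) and Lemma 2,
$$\tau_{\lambda/\mu}(E_\alpha)=\sum\prod_{k=1}^m\tau_{\lambda^k/\lambda^{k-1}}(E_{\alpha_k}),$$
summed over the chains in (1). So it suffices to show that $\tau_{\lambda/\mu}(E_n)=\psi_{\lambda/\mu}$.

Let $u_\kappa$ be the component of $u$ in $V_\kappa$. By (11), $(E_n\otimes1)u_\kappa=(1\otimes E_n)u_\kappa$. By (5), this vector is zero unless both $\kappa/(\mu\cup\mu)$ and $(\lambda\cup\lambda)/\kappa$ are horizontal strips.

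Column $c$ of the doubled shape has $2(\lambda'_c-\mu'_c)$ cells. So this condition forces $\lambda/\mu$ to be a horizontal strip and $\kappa=\lambda\cup\mu$. If $\lambda/\mu$ is not a horizontal strip, we get $\tau(E_n)=0=\psi_{\lambda/\mu}$.

If $\lambda/\mu$ is a horizontal strip, then $Y=1$ on $V_{\lambda\cup\mu}$, since the first $n$ cells there are the upper cells. Lemma 1 gives $u_{\lambda\cup\mu}=\sqrt{\psi_{\lambda/\mu}}\,\Omega$. By (10) and (6), $\tau(E_n)=\psi_{\lambda/\mu}$.

**Conclusion.** A trace on a split semisimple algebra is a linear combination of the irreducible characters. By Step 2 we can therefore write
$$\tau=\sum_{\nu\vdash n}c_\nu\operatorname{tr}(\,\cdot\mid S^\nu).$$
By (5) and Step 3, the functions $\sum_\nu c_\nu s_\nu$ and $P_{\lambda/\mu}(x;q,q^2)$ have the same monomial coefficients. Hence $c_\nu=C^\nu_{\lambda/\mu}(q,q^2)$.

Let $Z_\nu\in\mathcal H_n$ be the central idempotent of $S^\nu$. It acts as $0$ or $1$ on every simple module, so $Z_\nu^*=Z_\nu$. Evaluating $\tau$ at $Z_\nu$ and using (10) gives
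$$C^\nu_{\lambda/\mu}(q,q^2)=\frac{\|(Z_\nu\otimes1)u\|^2}{\dim S^\nu}\ \ge\ 0.\tag{12}$$
For $|\nu|\neq n$ the coefficient is zero by homogeneity. This proves the theorem. ∎

## 5. A corollary and an example

Formula (12) also gives the vanishing theorem of [He, §5].

**Corollary.** If $\langle s_{\lambda\cup\lambda},\,s_{\mu\cup\mu}s_\nu s_\nu\rangle=0$, then $C^\nu_{\lambda/\mu}(q,q^2)=0$ identically in $q$.

*Proof.* By (11), $(Z_\nu\otimes1)u=(Z_\nu\otimes Z_\nu)u$. By (5), the multiplicity of $S^\nu$ in $S^\theta$ is $\langle s_\theta,s_\nu\rangle$. So the multiplicity of $S^\nu\otimes S^\nu$ in $V$ is
$$\sum_\kappa\langle s_{\kappa/(\mu\cup\mu)},s_\nu\rangle\,\langle s_{(\lambda\cup\lambda)/\kappa},s_\nu\rangle=\langle s_{\lambda\cup\lambda},\,s_{\mu\cup\mu}s_\nu s_\nu\rangle .$$
If this is zero, then (12) vanishes for every $q>0$. ∎

**Example.** Take $\lambda=(2,1)$ and $\mu=(1)$. Let $U_1$ and $U_2$ be the standard tableaux that begin in the first and second row respectively. Then
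$$\psi_{U_1}=\frac{[2]^2}{[3]},\qquad\psi_{U_2}=\frac{[4]^2}{[3][5]},\qquad\psi_{\lambda/\mu}=1.$$
Applying (3) with $d=-2$ and $d=4$ gives
$$u=\Omega-\frac{|\widehat U_1\rangle}{\sqrt{[3]}}+\frac{|\widehat U_2\rangle}{\sqrt{[3][5]}}.$$
Each of the two isotypic components of $\Omega$ has norm $1$, and the other two terms are of type $(1,1)$. So (12) gives
$$P_{(2,1)/(1)}(x;q,q^2)=s_2+\Big(1+\frac1{[3]}+\frac1{[3][5]}\Big)s_{11}.$$
This agrees with the expansion $m_2+(\psi_{U_1}+\psi_{U_2})m_{11}$ given by (1).
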